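# Acyclic and totally acyclic complexes over noncommutative noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A commutative noetherian ring is Gorenstein precisely when its acyclic complexes of projective, injective, or flat modules are totally acyclic. This is the theorem of Iyengar and Krause. Estrada, Fu, and Iacob asked whether the same conditions characterise Gorenstein rings in general.

We show that they do not, even for fully bounded noetherian domains of Krull dimension one with the conditions imposed on both sides. We also show that they do for all rings which are finite over a noetherian centre.

The counterexample comes from a realisation theorem, which transfers the Ext groups into the ring from any countable locally bounded algebra to a noetherian domain. The domain is an order in a free skew field.

## 0. Introduction

Total acyclicity asks that an acyclic complex remain acyclic under certain Hom or tensor functors. For a ring $R$, the assertion that acyclicity implies total acyclicity has three versions:

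- **(P)** If $P$ is an acyclic complex of projective left modules and $L$ is a projective left module, then $\operatorname{Hom}_R(P,L)$ is acyclic.
- **(I)** If $I$ is an acyclic complex of injective right modules and $E$ is an injective right module, then $\operatorname{Hom}_{R^{\mathrm{op}}}(E,I)$ is acyclic.
- **(F)** If $F$ is an acyclic complex of flat left modules and $E$ is an injective right module, then $E\otimes_RF$ is acyclic.

We refer to these, together with their counterparts for $R^{\mathrm{op}}$, as *the six conditions*.

If $R$ is commutative noetherian, then each condition is equivalent to $R$ being Gorenstein. Iyengar and Krause proved this in the presence of a dualising complex [IK, cor. 5.5]. See [MS], [CK], and [CFH, thm. 19.5.25] for the general case. Holm and Jørgensen recently replaced complexes by $Q$-shaped diagrams [HJ], and Liang showed that the projective version of this replacement works over arbitrary coefficient rings [Li]. What remains is to understand the conditions for complexes when $R$ is not commutative.

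Call a noetherian ring *Gorenstein* if all its finitely generated left and right modules have finite G-dimension in the sense of [AB]. For commutative rings this is the usual notion, by a theorem of Goto [Go]. It includes the Iwanaga–Gorenstein rings, which are those of finite self-injective dimension on both sides.

Estrada, Fu, and Iacob asked whether total acyclicity characterises Gorenstein rings [EFI, introduction]. They proved that it does under the Auslander condition and finite finitistic flat dimension [EFI, thm. 7]. Wang, Li, Hu, and Zhu replaced these hypotheses by a uniform bound on the flat dimensions in the minimal injective resolution of the ring [WLHZ, thm. 1.4]. Conditions on one side cannot suffice, as Shaul's ring with one-sided finite self-injective dimension shows [Sh].

We prove that all six conditions together do not suffice either.

**Theorem A.** *Over each countable field there is an algebra $R$ which is a fully bounded noetherian domain of Krull dimension one and has the following properties:*

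1. *$R$ satisfies the six conditions. In fact, each indecomposable injective left or right $R$-module has finite flat dimension.*
2. *On each side there is a simple module $S$ such that $\operatorname{Ext}^i(S,R)\neq0$ for infinitely many $i$.*

*In particular, $R$ is not Gorenstein, and its self-injective dimension is infinite on both sides.*

Over a commutative noetherian ring, the second sentence of (1) says that all localisations are Gorenstein. So Goto's local-global theorem also fails for noncommutative noetherian domains.

Theorem A is obtained from the following general construction. Locally bounded algebras are defined in Section 0.3. They are the algebras of countable, locally finite quivers with admissible relations.

**Theorem B.** *Let $C$ be a locally bounded algebra over a countable field. There are a fully bounded noetherian domain $R$ of Krull dimension one and exact functors $\Phi$ from finite dimensional left, respectively right, $C$-modules to finite length left, respectively right, $R$-modules, such that the following hold on both sides:*

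1. *$\Phi$ induces a bijection between the isomorphism classes of simple modules.*
2. *We have $\operatorname{Hom}_R(\Phi N,R)=0$ and*
$$\operatorname{Ext}^{i+1}_R(\Phi N,R)\cong\Phi\operatorname{Ext}^i_C(N,C)\qquad(i\geqslant0).$$
3. *If $S_x$ is the simple left $C$-module at the vertex $x$, then the injective envelope of $\Phi S_x$ has flat dimension $\operatorname{id}(e_xC)+1$.*

The ring $R$ is the intersection of a division ring with an order over a power series ring. Intersecting a field with a complete ring is a classic source of commutative examples, and Theorem B is in the spirit of the theorems of Lech [Le] and Heitmann [He] on completions of domains. Here the division ring is a free skew field. It is placed densely in an algebra which may have infinitely many orthogonal idempotents.

No counterexample is finite over a noetherian centre. The next theorem needs neither a dualising complex nor a hypothesis on dimensions.

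**Theorem C.** *Let $A$ be a module-finite algebra over a commutative noetherian ring. The following conditions are equivalent:*

1. *$A$ is Gorenstein.*
2. *$A$ and $A^{\mathrm{op}}$ satisfy* (P).
3. *$A$ and $A^{\mathrm{op}}$ satisfy* (I).
4. *$A$ and $A^{\mathrm{op}}$ satisfy* (F).

Two questions are not settled here. The ring in Theorem A necessarily has infinite finitistic flat dimension, and we do not know whether that can be avoided. Nor do we know whether the six conditions always force indecomposable injective modules over a noetherian ring to have finite flat dimension.

Section 1 collects two lemmas. Sections 2 and 3 construct the domain of Theorem B, and Section 4 constructs the algebra to which that theorem will be applied. Section 5 treats finite algebras. The three theorems are deduced in Section 6.

### 0.1. Example: Gorenstein symmetry

Let $C$ be given by the quiver $0\to1\to2\to\cdots$, with any two consecutive arrows composing to zero. Each $e_xC$ is injective, while $\operatorname{Ext}^i_C(S_i,Ce_0)\neq0$ for each $i$. Theorem B gives a noetherian ring with self-injective dimension one on the right and infinite on the left. This recovers the main theorem of [Sh].

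### 0.2. Example: $Q$-shaped diagrams

Let $R$ be the ring of Theorem A, and let $Q$ be a category over the same field which satisfies the standing hypotheses of [HJ]. By [Li, thm. A], every acyclic $Q$-shaped diagram of projective $R$-modules is totally acyclic. Hence the characterisation of Gorenstein rings in [HJ, thm. B] does not extend to noncommutative noetherian coefficients.

### 0.3. Notation

- Noetherian means left and right noetherian.
- $\Bbbk$ is a countable field, and unadorned tensor products are over $\Bbbk$.
- A *locally bounded algebra* is a $\Bbbk$-algebra $C$, possibly without unit, with non-zero orthogonal idempotents $e_x$ indexed by a non-empty countable set $X$ of *vertices*, such that:
  - $C=\bigoplus_{x,y}e_xCe_y$, and all $e_xC$ and $Ce_x$ are finite dimensional.
  - $C=\bigoplus_x\Bbbk e_x\oplus\mathfrak r$ for an ideal $\mathfrak r$ such that $\varepsilon\mathfrak r\varepsilon$ is nilpotent for each finite sum $\varepsilon$ of distinct $e_x$.
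- $C$-modules are finite dimensional and are the sums of their components at the vertices. The simple module at $x$ is denoted $S_x$ on either side. The injective dimension of a right module $N$ is the supremum of the $i$ for which some $\operatorname{Ext}^i_C(S_y,N)$ is non-zero.
- $D$ is the free skew field over $\Bbbk$ on variables $\xi_1,\xi_2,\ldots$. It is countable.
- $\Sigma$ is the set of square matrices over the free algebra $\Bbbk\langle\xi\rangle$ which are invertible over $D$. By Cohn's theorem, a ring homomorphism out of $\Bbbk\langle\xi\rangle$ which makes all matrices of $\Sigma$ invertible extends to $D$; see [Co, sec. 7.5].
- $O=D[[\pi]]$ and $L=D((\pi))$, where $\pi$ is a central variable. The division ring $L$ carries the $\pi$-adic topology.

## 1. Preliminary results

This section gives a sufficient condition for total acyclicity and an approximation lemma for the free skew field. The first lemma is well known in slightly different forms; compare [WLHZ, sec. 2].

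**Lemma 1.1.** *Suppose that each injective right $R$-module is a direct summand of a coproduct of modules of finite flat dimension. Then $R$ satisfies* (P), (I), *and* (F).

*Proof.* Let $F$ be an acyclic complex of flat left modules. The functor $-\otimes_RF$ is exact and sends flat modules to acyclic complexes. Hence it sends modules of finite flat dimension to acyclic complexes, and (F) follows.

The cycles of an acyclic complex $I$ of injective modules are cotorsion, by [St, cor. 5.9] or [BCE]. So the exact functor $\operatorname{Hom}(-,I)$ sends flat modules to acyclic complexes, and (I) follows in the same way.

Finally, let $P$ be an acyclic complex of projective left modules. If $E\otimes_RP$ is acyclic for all injective right modules $E$, then $\operatorname{Hom}_R(P,-)$ sends projective modules to acyclic complexes, by [SS, thm. 4.4]. So (F) implies (P). ∎

**Lemma 1.2.** *For each $j\geqslant1$, let $B_j\subseteq L$ be either a ball $\beta_j+\pi^{n_j}O$ or the set $\{\xi_j\}$. Then there is $\eta\in\prod_jB_j$ such that $\sigma(\eta)$ is invertible over $L$ for each $\sigma\in\Sigma$.*

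*Proof.* The space $\prod_jB_j$ is completely metrisable and $\Sigma$ is countable. By Baire's theorem, it is enough to show that for a fixed $\sigma$, the set of $\eta$ making $\sigma(\eta)$ invertible is open and dense.

It is open because the invertible matrices over $L$ form an open set and $\sigma$ involves only finitely many variables.

To show density, let $\eta\in\prod_jB_j$ and let $t$ be a central variable. Define $\eta(t)$ by replacing $\eta_j$ with $\eta_j+t(\xi_j-\eta_j)$ for the variables occurring in $\sigma$. Then $\sigma(\eta(t))$ is a matrix over the Euclidean domain $L[t]$, so it is equivalent to a diagonal matrix. Its value at $t=1$ is the invertible matrix $\sigma(\xi)$, so the diagonal entries are non-zero.

A non-zero polynomial over $L$ has only finitely many central roots. Hence $\sigma(\eta(\pi^r))$ is invertible for $r\gg0$. The points $\eta(\pi^r)$ lie in $\prod_jB_j$ for $r\gg0$ and converge to $\eta$. ∎

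## 2. A dense division subring

This section places the free skew field densely in a ring built from a locally bounded algebra.

**Setup 2.1.** In Sections 2 and 3, we fix a locally bounded algebra $C$ with vertices $x_1,x_2,\ldots$. Let $C^+=\Bbbk\cdot1\oplus C$ be obtained by adjoining a unit. Consider the following subrings of $L\otimes C^+$:
$$\Gamma=O\otimes C^+\quad\subseteq\quad\Lambda=O\cdot1\oplus(L\otimes C).$$

For $n\geqslant1$, let $\varepsilon_n$ be the sum of the $e_{x_i}$ with $i\leqslant n$. We have a descending chain of ideals of $\Gamma$,
$$I_n=\pi^n\Gamma+\Gamma(1-\varepsilon_n)\Gamma.$$

For $x\in X$, let $\chi_x:L\otimes C^+\to L$ be the ring homomorphism which is the identity on $L$, sends $e_x$ to $1$, and annihilates $\mathfrak r$ and the other $e_y$.

**Lemma 2.2.**

1. *The ring $\Gamma/I_n$ is left and right artinian. Its simple modules are the $D\otimes S_{x_i}$ with $i\leqslant n$. Moreover, $I_n\neq I_{n+1}$.*
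2. *If $a\in\Lambda$, then $aI_n\subseteq\Gamma$ and $I_na\subseteq\Gamma$ for $n\gg0$.*
3. *The additive subgroup $I_n$ has countably many cosets in $\Lambda$, and each has a representative in $L\otimes C$.*

*Proof.* (1): We have $\Gamma/I_n=(O/\pi^nO)\otimes C_n$, where $C_n=C^+/C^+(1-\varepsilon_n)C^+$. The algebra $C_n$ is spanned by the image of $\varepsilon_nC\varepsilon_n$, so $\Gamma/I_n$ has finite dimension over $D$ on both sides. The ideal generated by $\pi$ and $\mathfrak r$ is nilpotent in $\Gamma/I_n$. The quotient by it is a product of copies of $D$, one for each $x_i$ with $i\leqslant n$. Finally, $\chi_{x_1}(I_n)=\pi^nO$.

(2): Write $a=\gamma+\pi^{-m}a'$ with $\gamma\in\Gamma$ and $a'\in O\otimes C$. Since $C$ is locally bounded, $a'\Gamma(1-\varepsilon_n)=0$ and $(1-\varepsilon_n)\Gamma a'=0$ for $n\gg0$. Any such $n\geqslant m$ works.

(3): We have $O\cdot1\subseteq O\varepsilon_n+I_n$, and $(L/\pi^nO)\otimes C$ is countable. ∎

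**Proposition 2.3.** *There is a division subring $K\subseteq\Lambda$, isomorphic to $D$, such that $K+I_n=\Lambda$ for each $n$.*

*Proof.* By Lemma 2.2(3), the cosets of all the $I_n$ can be listed in a sequence $a_j+I_{n_j}$, $j\geqslant1$, with $a_j\in L\otimes C$. Set
$$b_j=a_j+\xi_j(1-\varepsilon_{n_j}).$$
Then $b_j\in a_j+I_{n_j}$ and $b_j-\xi_j\in L\otimes C$. In particular, the set $X_j=\{x\mid\chi_x(b_j)\neq\xi_j\}$ is finite.

For each vertex $x$, apply Lemma 1.2 with
$$B_j=\begin{cases}\chi_x(b_j)+\pi^{n_j}O&\text{if }x\in X_j,\\ \{\xi_j\}&\text{otherwise.}\end{cases}$$
Call the resulting sequence $(\eta_{jx})_j$, and set
$$y_j=b_j+\sum_{x\in X_j}\big(\eta_{jx}-\chi_x(b_j)\big)e_x .$$
We have
$$y_j\in a_j+I_{n_j},\qquad y_j-\xi_j\in L\otimes C,\qquad \chi_x(y_j)=\eta_{jx}\ \text{ for all }x .$$

We claim that $\sigma(y)$ is invertible over $\Lambda$ for each $\sigma\in\Sigma$. There is $\varepsilon=\varepsilon_n$ such that the entries of $\sigma(y)-\sigma(\xi)$ lie in $L\otimes\varepsilon C\varepsilon$. Hence
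$$\sigma(y)=\sigma(\xi)(1-\varepsilon)+\varepsilon\sigma(y)\varepsilon .$$
The matrix $\sigma(\xi)$ has an inverse over $D$. The second summand is a matrix over $L\otimes\varepsilon C\varepsilon$. Modulo the nilpotent ideal $L\otimes\varepsilon\mathfrak r\varepsilon$, it is the tuple of the invertible matrices $\chi_{x_i}(\sigma(y))$, $i\leqslant n$. So it has an inverse $\tau$ over $L\otimes\varepsilon C\varepsilon$. Then $\sigma(\xi)^{-1}(1-\varepsilon)+\tau$ is an inverse of $\sigma(y)$ over $\Lambda$.

By Cohn's theorem, $\xi_j\mapsto y_j$ extends to a homomorphism $D\to\Lambda$. It is injective because $D$ is a division ring. Its image $K$ contains every $y_j$, so it meets every coset of every $I_n$. ∎

The subring $K$ must be distinguished from the subring of scalars $D\cdot1\subseteq\Lambda$.

## 3. The domain $R$ and the functors $\Phi$

This section constructs the objects of Theorem B. All statements have left and right versions with symmetric proofs.

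**Definition 3.1.** With $K$ as in Proposition 2.3, set
$$R=K\cap\Gamma,\qquad\mathfrak a_n=K\cap I_n .$$

**Proposition 3.2.**

1. *The inclusion $R\subseteq\Gamma$ induces isomorphisms $R/\mathfrak a_n\cong\Gamma/I_n$.*
2. *Each non-zero left or right ideal of $R$ contains some $\mathfrak a_n$.*
3. *$R$ is a fully bounded noetherian domain of Krull dimension one, with quotient division ring $K$.*

*Proof.* (1): Since $K+I_n=\Lambda$ and $I_n\subseteq\Gamma$, we have $R+I_n=\Gamma$. It also follows from Lemma 2.2(1) that $\mathfrak a_n\neq\mathfrak a_{n+1}$. So each $\mathfrak a_n$ is a non-zero proper ideal.

(2): By Lemma 2.2(2), each $q\in K$ satisfies
$$q\mathfrak a_n\subseteq R\quad\text{and}\quad\mathfrak a_nq\subseteq R\qquad\text{for }n\gg0.\tag{3.1}$$
Taking $q=a^{-1}$ for $0\neq a\in R$ gives $\mathfrak a_n\subseteq aR\cap Ra$.

(3): By (1), (2), and Lemma 2.2(1), each non-zero one-sided ideal has finite colength and contains a non-zero two-sided ideal. So $R$ is noetherian and fully bounded, of Krull dimension at most one. It is a domain but not a division ring, so the Krull dimension is one. Equation (3.1) shows that $K$ is its quotient division ring on both sides. ∎

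Consequently, each $R$-module of finite length is a module over some $\Gamma/I_n$, and we view it as a $\Gamma$-module.

**Lemma 3.3.** *If $N$ is a right $R$-module of finite length, then there are isomorphisms of left $R$-modules*
$$\operatorname{Ext}^i_R(N,R)\cong\operatorname{Ext}^i_\Gamma(N,\Gamma)\qquad(i\geqslant0).$$

*Proof.* Since $K+\Gamma=\Lambda$, there is an exact sequence of $R$-bimodules
$$0\to R\to\Gamma\to\Lambda/K\to0 .$$
The last term is a vector space over $K$ on both sides. So it is flat, injective, and torsion-free over $R$ on both sides. This has three consequences:

- $\Gamma$ is flat as a left $R$-module.
- $N\otimes_R(\Lambda/K)=0$, whence $N\otimes_R\Gamma\cong N$.
- $\operatorname{Ext}^*_R(N,\Lambda/K)=0$.

Therefore
$$\operatorname{Ext}^i_R(N,R)\cong\operatorname{Ext}^i_R(N,\Gamma)\cong\operatorname{Ext}^i_\Gamma(N\otimes_R\Gamma,\Gamma)\cong\operatorname{Ext}^i_\Gamma(N,\Gamma).\qquad∎$$

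**Definition 3.4.** For a $C$-module $N$, let $\Phi N=D\otimes N$. It is a module over $\Gamma/\pi\Gamma=D\otimes C^+$, and we restrict it to $R$.

The functor $\Phi$ is exact. By Lemma 2.2(1) and Proposition 3.2, the $\Phi S_x$ are pairwise non-isomorphic and exhaust the simple $R$-modules. In particular, $\Phi N$ has finite length.

**Proposition 3.5.** *If $N$ is a right $C$-module, then $\operatorname{Hom}_R(\Phi N,R)=0$, and there are isomorphisms of left $R$-modules*
$$\operatorname{Ext}^{i+1}_R(\Phi N,R)\cong\Phi\operatorname{Ext}^i_C(N,C)\qquad(i\geqslant0).$$

*Proof.* The first claim holds because $\Phi N$ is torsion. For the second, compute as follows:
$$\begin{aligned}
\operatorname{Ext}^{i+1}_R(\Phi N,R)&\cong\operatorname{Ext}^{i+1}_\Gamma(\Phi N,\Gamma)&&\text{Lemma 3.3}\\
&\cong\operatorname{Ext}^i_{D\otimes C^+}(D\otimes N,D\otimes C^+)&&\text{Rees's lemma}\\
&\cong D\otimes\operatorname{Ext}^i_C(N,C).
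\end{aligned}$$
Rees's lemma applies because $\pi$ is a central non-zero-divisor of $\Gamma$ which annihilates $\Phi N$. For the last step, resolve $N$ by finite sums of the modules $e_xC=e_xC^+$, and use $\operatorname{Hom}(e_xC^+,C^+)=Ce_x$. ∎

**Proposition 3.6.** *Let $S_x$ be a simple left $C$-module and $E$ the injective envelope of $\Phi S_x$. Then*
$$\operatorname{fd}_RE=\operatorname{id}_C(e_xC)+1 .$$

*Proof.* Flat dimension can be tested on cyclic right modules. These are free or of finite length, so simple modules suffice. For a simple right $C$-module $S_y$, injectivity of $E$ and Proposition 3.5 give
$$\operatorname{Tor}^R_{i+1}(\Phi S_y,E)\cong\operatorname{Hom}_R\big(\operatorname{Ext}^{i+1}_R(\Phi S_y,R),E\big)\cong\operatorname{Hom}_R\big(\Phi\operatorname{Ext}^i_C(S_y,C),E\big).$$
This is non-zero if and only if $S_x$ is a composition factor of $\operatorname{Ext}^i_C(S_y,C)$. That happens if and only if $\operatorname{Ext}^i_C(S_y,e_xC)\neq0$. ∎

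## 4. An algebra of diamonds

This section constructs a locally bounded algebra whose indecomposable projective modules have finite injective dimension, although a single simple module has non-zero Ext into them in unbounded degrees. The algebra is modelled on the Koszul dual of the incidence algebra of a planar poset; compare [Po] and [Wo]. We compute the resolutions directly.

**Definition 4.1.** Let
$$X=\{(\ell,h)\in\mathbb Z^2\mid |h|\leqslant\ell\}.$$
We call $h$ the *height* of $(\ell,h)$. The vertices of height $h$ form a *level* $X_h$, which we order by $\ell$ and write with the symbol $\prec$. The *boundary vertices* are $m_h=(|h|,h)$.

There is an arrow $(\ell,h)\to(\ell',h+1)$ between vertices of $X$ in each of the following cases:

- $\ell'=\ell$;
- $\ell$ is even and $\ell'=\ell\pm1$;
- both vertices are boundary vertices.

Write $y\leqslant z$ if there is a path, possibly trivial, from $y$ to $z$. Set ${\uparrow}y=\{z\mid y\leqslant z\}$ and ${\downarrow}z=\{y\mid y\leqslant z\}$.

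**Lemma 4.2.**

1. *Each vertex has finite non-empty sets of successors and of predecessors.*
2. *Arrows do not cross: if $a\to a'$, $b\to b'$, and $a\prec b$, then $a'\preceq b'$.*
3. *Two adjacent vertices of a level have a unique common successor and a unique common predecessor.*
4. *We have ${\uparrow}m_0=\{m_h\mid h\geqslant0\}$ and ${\downarrow}m_0=\{m_h\mid h\leqslant0\}$. For each $x$, the set ${\uparrow}x$ differs from ${\uparrow}m_0$ in finitely many elements, and ${\downarrow}x$ differs from ${\downarrow}m_0$ in finitely many elements.*

*Proof.* Each arrow changes $\ell$ by at most one, and (1) follows from the definition.

(2): A crossing would consist of arrows $(\ell,h)\to(\ell+1,h+1)$ and $(\ell+1,h)\to(\ell,h+1)$. As all four vertices lie in $X$, neither arrow joins two boundary vertices. So $\ell$ and $\ell+1$ would both be even.

(3): Uniqueness follows from (2). Let the vertices be $(\ell-1,h)$ and $(\ell,h)$.

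If $\ell$ is odd, then $(\ell,h+1)$ is a common successor. A common predecessor is $(\ell-1,h-1)$ if $h>1-\ell$, and $m_{-\ell}$ if $h=1-\ell$.

If $\ell$ is even, then $(\ell,h-1)$ is a common predecessor. A common successor is $(\ell-1,h+1)$ if $h<\ell-1$, and $m_\ell$ if $h=\ell-1$.

(4): For $h\geqslant0$, the only successor of $m_h$ is $m_{h+1}$. This determines ${\uparrow}m_0$.

Let $x=(\ell_0,h_0)$. Then $x\leqslant m_{\ell_0}$, so ${\uparrow}x$ contains almost all of ${\uparrow}m_0$. An arrow which increases $\ell$ from an odd value starts in ${\uparrow}m_0$. Hence a path from $x$ satisfies $\ell\leqslant\ell_0+1$ until it enters ${\uparrow}m_0$, and only finitely many vertices satisfy this inequality.

The argument for ${\downarrow}x$ is dual. For $h\leqslant0$, the only predecessor of $m_h$ is $m_{h-1}$, and an arrow which decreases $\ell$ to an even value ends in ${\downarrow}m_0$. ∎

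Parts (1) and (2) imply that the successors of an interval in a level form an interval. Indeed, a vertex between two such successors has a predecessor, and (2) confines that predecessor to the given interval. The same holds for predecessors. By induction, each ${\uparrow}y\cap X_h$ is a finite interval.

**Definition 4.3.** Each pair $a\prec b$ of adjacent vertices determines a *diamond*. Its *left corner* is $a$ and its *right corner* is $b$. Its *bottom* is the common predecessor and its *top* is the common successor.

A *cell* is a vertex, an arrow, or a diamond. The bottom and top of an arrow are its source and target, and a vertex is its own bottom and top.

Let $C$ have the cells as a $\Bbbk$-basis, with the vertex $x$ written $e_x$. The $e_x$ are orthogonal idempotents, and a cell with bottom $u$ and top $w$ lies in $e_uCe_w$. For consecutive arrows, set
$$(u\to a)(a\to w)=\sum\delta-\sum\delta',$$
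where $\delta$ and $\delta'$ run through the diamonds with bottom $u$ and top $w$ which have $a$ as their left corner and right corner, respectively. All other products of arrows and diamonds are zero.

The multiplication is associative because any product of three cells which are not vertices is zero. By Lemma 4.2(1), the algebra $C$ is locally bounded.

We will repeatedly use the following exact complex, where $r\geqslant1$:
$$0\to\Bbbk\to\bigoplus_{i=1}^r\Bbbk\alpha_i\to\bigoplus_{i=1}^{r-1}\Bbbk\delta_i\to0,\qquad1\mapsto\sum_i\alpha_i,\quad\alpha_i\mapsto\delta_i-\delta_{i-1}.\tag{4.1}$$
Here $\delta_0=\delta_r=0$.

**Lemma 4.4.** *The simple right module $S_y$ has a projective resolution $P^y$ with*
$$P^y_i=\bigoplus_{z\in{\uparrow}y\,\cap\,X_{h(y)+i}}e_zC .$$
*The differential is left multiplication by the sum of the arrows within ${\uparrow}y$.*

*Proof.* In the square of the differential, each diamond with bottom in ${\uparrow}y$ occurs once with each sign. So $P^y$ is a complex.

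The component $P^ye_w$ has as a basis the cells with top $w$ and bottom in ${\uparrow}y$. It is zero if $w\notin{\uparrow}y$, and it is $\Bbbk e_y$ in degree zero if $w=y$.

Suppose $w>y$. The predecessors of $w$ in ${\uparrow}y$ form a non-empty intersection of two intervals, say $a_1\prec\cdots\prec a_r$. A diamond with top $w$ and bottom in ${\uparrow}y$ has corners $a_i,a_{i+1}$ for some $i$.

Conversely, consider the diamond with corners $a_i,a_{i+1}$ and let $b$ be its bottom. As ${\uparrow}y$ has two vertices in this level, both differ from $y$. So $a_i$ and $a_{i+1}$ have predecessors $u$ and $u'$ in ${\uparrow}y$. Lemma 4.2(2) gives $u\preceq b\preceq u'$, whence $b\in{\uparrow}y$.

Thus $P^ye_w$ is the complex (4.1), up to a shift, and it is exact. ∎

**Theorem 4.5.**

1. *Each $e_xC$ and each $Ce_x$ has finite injective dimension.*
2. *On both sides, $\operatorname{Ext}^i_C(S_{m_0},C)\neq0$ for infinitely many $i$.*

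*Proof.* By Lemma 4.4, the groups $\operatorname{Ext}^*_C(S_y,e_xC)$ are computed by the complex
$$H(y,x)=\bigoplus_{z\geqslant y}e_xCe_z .$$
Its basis consists of the cells with bottom $x$ and top in ${\uparrow}y$. A cell with top $z$ has degree $h(z)-h(y)$, and the differential is right multiplication by the sum of the arrows.

(1): If $y\leqslant x$, then all cells with bottom $x$ occur. The successors of $x$ form a non-empty interval, and the diamonds with bottom $x$ correspond to the adjacent pairs in it. So $H(y,x)$ is the exact complex (4.1), up to a shift.

If $y\not\leqslant x$ and $H(y,x)\neq0$, then $y\in{\downarrow}z\setminus{\downarrow}x$, where $z$ is the top of one of the finitely many cells with bottom $x$. By Lemma 4.2(4), there are only finitely many such $y$. Each $H(y,x)$ is bounded, so $e_xC$ has finite injective dimension.

The proofs of this statement and of Lemma 4.4 used only the properties in Lemma 4.2. These are invariant under reversing arrows and heights, so the statement also holds for $Ce_x$.

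(2): Let $\ell$ be odd and $x=(\ell,\ell-1)$. The only successor of $x$ is $m_\ell$, and $x\notin{\uparrow}m_0$. So $H(m_0,x)$ is spanned by the arrow $x\to m_\ell$, in degree $\ell$. Hence
$$\operatorname{Ext}^\ell_C(S_{m_0},e_xC)\cong\Bbbk .$$

For left modules, let $\ell\geqslant2$ be even and $x=(\ell,1-\ell)$. The only predecessor of $x$ is $m_{-\ell}$, and $x\notin{\downarrow}m_0$. The dual computation gives $\operatorname{Ext}^\ell_C(S_{m_0},Ce_x)\cong\Bbbk$. ∎

## 5. Finite algebras

This section proves a one-sided form of Theorem C. The test complexes in the proof are of a type used in [IK] and [CV]. For algebras which are projective over the base, the two-sided version of condition (b) below is studied in [GIK].

**Theorem 5.1.** *Let $A$ be a module-finite algebra over a commutative noetherian ring $Z$. Each of* (P), (I), *and* (F) *is equivalent to each of the following conditions:*

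- (a) *For each finitely generated left module $M$, we have $\operatorname{Ext}^i_A(M,A)=0$ for $i\gg0$.*
- (b) *For each prime $\mathfrak p$ of $Z$, the left module $A_{\mathfrak p}$ has finite injective dimension over $A_{\mathfrak p}$.*

*Proof.* Set $E_{\mathfrak p}=\operatorname{Hom}_Z(A,E_Z(Z/\mathfrak p))$, viewed as a right module. By Matlis theory, each injective right $A$-module is a summand of a coproduct of such modules. The same holds on the left. For a finitely generated left module $M$, we have
$$\operatorname{Tor}^A_i(E_{\mathfrak p},M)\cong\operatorname{Hom}_Z\big(\operatorname{Ext}^i_A(M,A),E_Z(Z/\mathfrak p)\big).\tag{5.1}$$
This vanishes if and only if $\operatorname{Ext}^i_A(M,A)_{\mathfrak p}=0$.

Let $T_{\mathfrak p}=A_{\mathfrak p}/\operatorname{rad}A_{\mathfrak p}$. As in the commutative case, induction on supports and Nakayama's lemma show that (b) holds at $\mathfrak p$ if and only if $\operatorname{Ext}^i_{A_{\mathfrak p}}(T_{\mathfrak p},A_{\mathfrak p})=0$ for $i\gg0$. In particular, (a) implies (b).

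By Equation (5.1) and Lemma 1.1, condition (b) implies (P), (I), and (F). Passing to character modules shows that (I) implies (F). The remaining implications go through the following condition:

$(*)$ If $Y$ is an acyclic complex of countably generated free left modules and $E$ is an injective right module, then $E\otimes_AY$ is acyclic.

Clearly (F) implies $(*)$.

*(P)⇒$(*)$:* Fix bases of the terms of $Y$. Write $Y$ as the union of subcomplexes $Y_1\subseteq Y_2\subseteq\cdots$, each spanned in every degree by finitely many basis elements. Put $H^i_n=\mathrm H^i\operatorname{Hom}_A(Y_n,A)$.

By (P), the complex $\operatorname{Hom}_A(Y,A^{(\mathbb N)})$ is acyclic. The Milnor sequence shows that $\lim$ and $\lim^1$ vanish on each tower $\big((H^i_n)^{(\mathbb N)}\big)_n$. A tower is Mittag-Leffler if $\lim^1$ vanishes on the countable coproduct of copies of it [Em]. So $(H^i_n)_n$ is Mittag-Leffler with limit zero, and is therefore pro-zero. Hence
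$$\mathrm H_i(E\otimes_AY)\cong\operatorname{colim}_n\operatorname{Hom}_{A^{\mathrm{op}}}(H^i_n,E)=0 .$$

*$(*)$⇒(b):* Let $N$ be a finitely generated right module, with a resolution $P$ by finitely generated free modules. Choose a semifree resolution of $\operatorname{Hom}_{A^{\mathrm{op}}}(P,A)$ with countably generated terms. Applying $(*)$ to its mapping cone shows that the natural map
$$\theta_{N,E}:E\otimes^{\mathbf L}_A\mathbf R\!\operatorname{Hom}_{A^{\mathrm{op}}}(N,A)\to\mathbf R\!\operatorname{Hom}_{A^{\mathrm{op}}}(N,E)$$
is an isomorphism for each injective right module $E$.

Let $W=\operatorname{Kos}\otimes_ZE_{\mathfrak p}$, where $\operatorname{Kos}$ is the Koszul complex on generators of $\mathfrak p$. It is a bounded complex of injective modules, and its homology has finite length over $A_{\mathfrak p}$. After localising, $\theta_{N,W}$ is an isomorphism for all finitely generated right $A_{\mathfrak p}$-modules $N$. Hence it is an isomorphism for all complexes $N$ with finitely generated total homology, in particular for $N=W$.

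So the identity of $W$ comes from $W\otimes^{\mathbf L}\mathbf R\!\operatorname{Hom}(W,A_{\mathfrak p})$. It therefore factors through a perfect complex, and $W$ is perfect over $A_{\mathfrak p}$.

Since $\mathfrak p$ annihilates $T_{\mathfrak p}$, the complex $E_{\mathfrak p}\otimes^{\mathbf L}T_{\mathfrak p}$ is a summand of $W\otimes^{\mathbf L}T_{\mathfrak p}$. So its homology is bounded, and Equation (5.1) gives (b).

*(b)⇒(a):* Suppose (a) fails. Choose a module $M$ violating (a) whose annihilator $\mathfrak p\subseteq Z$ is maximal among the annihilators of such modules. Then $\mathfrak p$ is prime. Indeed, if $fg\in\mathfrak p$ with $f,g\notin\mathfrak p$, then $fM$ and $M/fM$ would both have larger annihilators.

For $f\notin\mathfrak p$, the kernel and cokernel of $f$ on $M$ also have larger annihilators. So $f$ acts bijectively on $\operatorname{Ext}^i_A(M,A)$ for $i\gg0$. To reach a contradiction, it is therefore enough to prove eventual vanishing after inverting finitely many elements outside $\mathfrak p$. We will do so without changing notation.

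Let $J$ be the preimage in $A$ of $\operatorname{rad}A_{\mathfrak p}$, and put $T=A/J$. We may assume that $J^r\subseteq\mathfrak pA$ for some $r$. Call a module *$T$-filtered* if it has a finite filtration by finitely generated projective $T$-modules. Since $T_{\mathfrak p}$ is semisimple, any given finitely generated $T$-module may be assumed projective. So we may assume that $M$ and $J/\mathfrak pA$ are $T$-filtered.

We can arrange the same for all $\mathfrak p^nA/\mathfrak p^{n+1}A$ at once. Let $\mathfrak p$ have $c$ generators, and put $G=\bigoplus_n\mathfrak p^nA/\mathfrak p^{n+1}A$. The finitely many modules $J^sG/J^{s+1}G$ are finitely generated graded modules over $T[t_1,\ldots,t_c]$. Present each as a quotient of a free module and pass to leading terms. The module of leading terms is finitely generated, so only finitely many left ideals of leading coefficients occur. Hence all graded components are filtered by members of one finite list of cyclic $T$-modules, which we may assume projective. It follows that $J/\mathfrak p^nA$ is $T$-filtered for every $n\geqslant1$.

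By (b), we may also assume that $\operatorname{Ext}^d_A(T,A)=0$ for some $d\geqslant c$. Suppose that $i\geqslant d$ and $\operatorname{Ext}^i_A(T,A)=0$. Then $\operatorname{Ext}^i_A(J/\mathfrak p^nA,A)=0$ for all $n$, so $\operatorname{Ext}^{i+1}_A(T,A)$ embeds into
$$\operatorname{colim}_n\operatorname{Ext}^{i+1}_A(A/\mathfrak p^nA,A)\cong\mathrm H^{i+1}_{\mathfrak p}(A)=0 .$$
The isomorphism holds because injective $A$-modules are acyclic for local cohomology at $\mathfrak p$, by their description at the start of the proof. The vanishing holds because $i+1>c$.

By induction, $\operatorname{Ext}^i_A(T,A)=0$ for all $i\geqslant d$. Since $M$ is $T$-filtered, the same is true of $\operatorname{Ext}^i_A(M,A)$. This is the desired contradiction. ∎

## 6. Proof of Theorems A, B, and C

This section assembles the preceding results.

*Proof of Theorem B.* Take $R$ and $\Phi$ from Definitions 3.1 and 3.4. The ring has the stated properties by Proposition 3.2. Part (1) was observed after Definition 3.4, and parts (2) and (3) are Propositions 3.5 and 3.6. ∎

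*Proof of Theorem A.* Apply Theorem B to the algebra $C$ of Definition 4.3.

An indecomposable injective $R$-module is the injective envelope of a non-zero cyclic module. Such a cyclic module is $R$ itself or has finite length. So the injective module is either the flat module $K$ or the injective envelope of some $\Phi S_x$. In the second case it has finite flat dimension, by Theorems B(3) and 4.5(1).

This holds on both sides. Since $R$ is noetherian, each injective module is a coproduct of indecomposable ones, and Lemma 1.1 gives the six conditions.

By Theorems B(2) and 4.5(2), the simple left and right modules $\Phi S_{m_0}$ have non-zero $\operatorname{Ext}^i(-,R)$ for infinitely many $i$. So they have infinite G-dimension, and $R$ has infinite self-injective dimension on both sides. ∎

*Proof of Theorem C.* By Theorem 5.1, each of (2), (3), and (4) is equivalent to conditions (a) and (b) holding on both sides. A Gorenstein ring satisfies (a) on both sides.

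Conversely, suppose (a) and (b) hold on both sides. By (a), each finitely generated module has a syzygy $G$ with $\operatorname{Ext}^{>0}(G,A)=0$. By (b), each $A_{\mathfrak p}$ is Iwanaga–Gorenstein, so each $G_{\mathfrak p}$ is totally reflexive. Total reflexivity of a finitely generated module can be checked at the primes of the base ring. So $G$ is totally reflexive, and $A$ is Gorenstein. ∎

## References

[AB] M. Auslander and M. Bridger, *Stable module theory*, Mem. Amer. Math. Soc. 94 (1969).

[BCE] S. Bazzoni, M. Cortés-Izurdiaga, and S. Estrada, *Periodic modules and acyclic complexes*, Algebr. Represent. Theory 23 (2020), 1861–1883.

[CFH] L. W. Christensen, H.-B. Foxby, and H. Holm, *Derived Category Methods in Commutative Algebra*, Springer, 2024.

[CK] L. W. Christensen and K. Kato, *Totally acyclic complexes and locally Gorenstein rings*, arXiv:1702.02986.

[CV] L. W. Christensen and O. Veliche, *A test complex for Gorensteinness*, arXiv:math/0607355.

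[Co] P. M. Cohn, *Free Ideal Rings and Localization in General Rings*, Cambridge University Press, 2006.

[Em] I. Emmanouil, *Mittag-Leffler condition and the vanishing of $\lim^1$*, Topology 35 (1996), 267–271.

[EFI] S. Estrada, X. Fu, and A. Iacob, *Totally acyclic complexes*, arXiv:1603.03850.

[GIK] W. Gnedin, S. B. Iyengar, and H. Krause, *A class of Gorenstein algebras and their dualities*, arXiv:2303.04893.

[Go] S. Goto, *Vanishing of $\operatorname{Ext}^i_A(M,A)$*, J. Math. Kyoto Univ. 22 (1982), 481–484.

[He] R. C. Heitmann, *Characterization of completions of unique factorization domains*, Trans. Amer. Math. Soc. 337 (1993), 379–387.

[HJ] H. Holm and P. Jørgensen, *Acyclic and totally acyclic objects in the $Q$-shaped derived category*, arXiv:2608.27660.

[IK] S. Iyengar and H. Krause, *Acyclicity versus total acyclicity for complexes over noetherian rings*, Doc. Math. 11 (2006), 207–240.

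[Le] C. Lech, *A method for constructing bad Noetherian local rings*, in Lecture Notes in Math. 1183, Springer, 1986, 241–247.

[Li] L. Liang, *Total acyclicity of Q-shaped diagrams and N-stable categories*, arXiv:2611.25451.

[MS] D. Murfet and S. Salarian, *Totally acyclic complexes over noetherian schemes*, arXiv:0902.3013.

[Po] P. Polo, *On Cohen–Macaulay posets, Koszul algebras and certain modules associated to Schubert varieties*, Bull. London Math. Soc. 27 (1995), 425–434.

[SS] J. Šaroch and J. Šťovíček, *Singular compactness and definability for Σ-cotorsion and Gorenstein modules*, Selecta Math. 26 (2020), no. 23.

[Sh] L. Shaul, *Gorenstein symmetry can fail for noetherian rings*, arXiv:2611.32871.

[St] J. Šťovíček, *On purity and applications to coderived and singularity categories*, arXiv:1412.1615.

[WLHZ] J. Wang, Y. Li, J. Hu, and H. Zhu, *Totally acyclic complexes and homological invariants over arbitrary rings*, arXiv:2506.23277.

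[Wo] D. Woodcock, *Cohen–Macaulay complexes and Koszul rings*, J. London Math. Soc. 57 (1998), 398–410.
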